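\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\cpx}[1]{#1^{\bullet}}
\newcommand{\D}[1]{{\mathscr D}(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Tria}{\operatorname{Tria}}
\newcommand{\Modcat}{\mbox{\rm -Mod}}
\newcommand{\Projcat}{\mbox{\rm -Proj}}
\newcommand{\otimesL}{\otimes^{\mathbb L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bR}{\mathbf R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cE}{\mathscr E}
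\newcommand{\cY}{\mathscr Y}

\title{A short proof of the recollement theorem\\ for big tilting complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cpx P$ be a big tilting complex over a ring $A$, with endomorphism
ring $B$ and derived tensor functor $\bR:\D B\to\D A$. Pan and Xu showed
that $\Ker(\bR)$ is the derived category of the exact category $\cE$ of
modules it contains, so that $\D B$ is a recollement of $\D\cE$ and
$\D A$. We give a short proof of this theorem in full generality.
A truncation lemma shows that every complex of projective modules in the
kernel embeds in an acyclic complex with quotient a complex over $\cE$.
Pushing out this sequence proves that the derived inclusion is full, and
faithfulness follows formally. The proof uses no $\infty$-categories,
homotopy limits, functorial resolutions or double centralizers.
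\end{abstract}

\tableofcontents

\section{Introduction}

By the theorems of Rickard and Keller \cite{Rickard,Keller}, a compact
tilting complex gives an equivalence of derived module categories.
Without compactness, the derived tensor functor may have a nonzero
kernel, and one would like to describe this kernel in terms of modules.

For good tilting modules, the derived Hom functor is fully faithful
\cite{BMT}, and the kernel is one side of a recollement in the sense of
\cite{BBD}. For dg and silting versions, see \cite{Yang,NS,ZW} and
\cite[Section~4]{Hrbek}. Chen and Xi showed that the kernel comes from a
homological ring epimorphism in projective dimension at most one
\cite{CX1}, but not in general \cite{CX2}. They then identified it, for
every good tilting module, with the derived category of an exact category
\cite{CX3}. Pan and Xu \cite{PX}, following earlier work of Xu on the
two-term case, extended this to the complexes defined below. The purpose
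of this paper is to give a short proof of their theorem.

\begin{Def}\label{def:big}\rm
An object $\mathbf T$ of $\D A$ is a \emph{big tilting complex} if it has
a representative $\cpx P$ which is a bounded complex of projective
$A$-modules and has the following properties:
\begin{enumerate}
\item[(1)] $\Hom_{\D A}(\cpx P,(\cpx P)^{(I)}[r])=0$ for all sets $I$ and
all integers $r\ne0$;
\item[(2)] $A\in\thick(\cpx P)$.
\end{enumerate}
If some such $\cpx P$ is concentrated in degrees $-(n-1),\dots,0$, then
$\mathbf T$ is called \emph{$n$-term}.
\end{Def}

Given $\cpx P$, set
\[
 B=\End_{\D A}(\cpx P),\qquad
 \Delta=\tau_{\le0}\End^\bullet_A(\cpx P),\qquad
 \cpx T=\cpx P\otimesL_\Delta B .
\]
The functor $\bR=\cpx T\otimesL_B-:\D B\to\D A$ has the right adjoint
$\bH=\mathbb R\!\Hom_A(\cpx T,-)$; see Section~\ref{sec:dg}. Write
\[
 \cY_B=\Ker(\bR),\qquad \cE=\cY_B\cap B\Modcat .
\]
As $\bR$ is a triangle functor, $\cE$ is closed under extensions in
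$B\Modcat$ and is therefore an exact category.

\begin{Theo}[{\cite[Theorem~1.2]{PX}}]\label{thm:main}
For every ring $A$ and every $n$-term big tilting complex over $A$, the
functor $\bJ:\D\cE\to\D B$ induced by the inclusion
$\cE\subseteq B\Modcat$ is a triangle equivalence from $\D\cE$ onto
$\cY_B$. Moreover, $\bJ$, $\bR$ and $\bH$ belong to a recollement of
unbounded derived categories
\[
\xymatrix@C=4em{
 \D\cE\ar[r]^-{\bJ}
 &\D B\ar[r]^-{\bR}\ar@/^1.4pc/[l]\ar@/_1.4pc/[l]
 &\D A.\ar@/^1.4pc/[l]^-{\bH}\ar@/_1.4pc/[l]
}
\]
\end{Theo}

The proof in \cite{PX} starts from a dg double-centralizer theorem. It
then applies $\Psi=H^0\bH\bR$ termwise to a complex $\cpx Q$ of projective
modules and constructs a natural isomorphism
$\Psi(\cpx Q)\simeq\bH\bR(\cpx Q)$, using stable $\infty$-categories,
homotopy colimits and homotopy limits. Finally, it builds a quasi-inverse
of $\bJ$ from functorial resolutions. For modules, Chen and Xi also
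construct a functor $\D B\to\D\cE$, and they pass through the tilting
$t$-structure. Our proof needs none of these constructions.

First, $A\simeq\bR(U)$ for a perfect complex $U$. By d\'evissage,
$\cY_B=U^\perp$ and $\bR$ has a fully faithful left adjoint $\bL$.

Second, we only need to know that $\Psi(\cpx Q)$ is acyclic when
$\bR(\cpx Q)=0$. This is a vanishing statement, so no comparison morphism
has to be constructed. It follows by testing $\Psi(\cpx Q)$ against a
single object, the cone $S$ of $\bL\bR(B)\to B$. Orthogonality to $S$
passes from the terms of a complex to the complex itself
(Lemma~\ref{lem:terms}). The same lemma, applied to $U$, gives all that we
need about complexes over $\cE$.

Third, once $\Psi(\cpx Q)$ is acyclic, every morphism in $\D B$ from
$\Psi(\cpx Q)/\cpx Q$ to a complex over $\cE$ is the connecting morphism
of a pushout sequence. This shows directly that $\bJ$ is full, and no
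quasi-inverse is required.

Several ingredients are borrowed. The use of the adjunction unit on
projective modules goes back to \cite{CX3}. Lemma~\ref{lem:unit} is
\cite[Lemma~3.14]{PX}, Lemma~\ref{lem:E} corresponds to
\cite[Lemma~3.19]{PX}, and the pushout along a projective resolution
appears in \cite[Lemma~3.22]{PX}. The d\'evissage is the usual one
\cite[Section~4.2]{Keller}, and Lemma~\ref{lem:terms} is a variant of the
way-out lemma \cite[I.7]{Hartshorne}. The passage from full to faithful is
an argument of Rickard \cite{Rickard2}. What we add is the acyclicity
argument of Lemma~\ref{lem:acyclic} and its use in
Proposition~\ref{prop:equiv}. No result of \cite{CX3} or \cite{PX} is
assumed.

Section~\ref{sec:prelim} recalls standard facts and proves the truncation
lemma. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:example} computes the auxiliary objects in an example.

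\section{Preliminaries}\label{sec:prelim}

This section fixes notation and lists the facts used later.

\subsection{Notation and standard facts}

Rings are associative with identity. Modules are left modules, and are
regarded as complexes in degree zero. Endomorphism rings act on the right,
whereas $\circ$ denotes the usual composition. We write $\thick(-)$ for
the thick subcategory generated by a class of objects, and $\Tria(-)$ for
the smallest triangulated subcategory containing the class and closed
under coproducts. The class of projective $B$-modules is $B\Projcat$. For
$S\in\D B$, put
\[
 S^\perp=\{X\in\D B\mid\Hom_{\D B}(S,X[r])=0\text{ for all }r\in\mathbb Z\}.
\]
The brutal truncation $\cpx X_{\ge i}$ is the subcomplex of $\cpx X$ formed
by the terms of degree at least $i$.

The following facts hold over any ring $B$; see
\cite{Spaltenstein,BN,Keller}.
\begin{enumerate}
\item[(F1)] Each object of $\D B$ is isomorphic to a homotopically
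projective complex $\cpx Q$ with projective terms. Every morphism
$\cpx Q\to\cpx X$ in $\D B$ is then represented by a chain map.
\item[(F2)] We have $\Tria(B)=\D B$. The objects of $\thick(B)$ are
compact and are isomorphic to bounded complexes of finitely generated
projective modules. Idempotents split in $\thick(B)$.
\item[(F3)] (D\'evissage.) Let $\theta$ be a natural transformation between
cohomological functors on $\D B$. By the five lemma, the objects $X$ with
$\theta_{X[r]}$ bijective for all $r$ form a thick subcategory. This
subcategory is closed under coproducts if both functors preserve
coproducts, or if both are contravariant and turn coproducts into products.
\item[(F4)] An exact sequence of complexes
$0\to\cpx X\to\cpx W\to\cpx Z\to0$ has a connecting morphism
$\partial=p\circ s^{-1}:\cpx Z\to\cpx X[1]$ in $\D B$. Here $s$ and $p$ are
the canonical chain maps from the mapping cone of $\cpx X\to\cpx W$ to
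$\cpx Z$ and to $\cpx X[1]$, and $s$ is a quasi-isomorphism. The morphism
$\partial$ is natural in the sequence, and is invertible if $\cpx W$ is
acyclic.
\end{enumerate}

\subsection{Recollements and exact categories}

A complex over an extension-closed subcategory $\cE$ of $B\Modcat$ is
\emph{strictly exact} if it is acyclic and its cycle modules lie in $\cE$.
The derived category $\D\cE$ is the Verdier quotient of the homotopy
category of complexes over $\cE$ by the strictly exact complexes.

A \emph{recollement} \cite{BBD} consists of triangle functors
$i_*:\mathcal D''\to\mathcal D$ and $j^*:\mathcal D\to\mathcal D'$, with
adjoints $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$, such that
$i_*,j_!,j_*$ are fully faithful, $j^*i_*=0$, and the units and counits
give triangles
\[
 j_!j^*X\to X\to i_*i^*X\to j_!j^*X[1],\qquad
 i_*i^!X\to X\to j_*j^*X\to i_*i^!X[1].
\]
We recall the usual way to obtain one.

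\begin{Lem}\label{lem:triple}
Let $\bR:\mathcal D\to\mathcal D'$ be a triangle functor with a fully
faithful left adjoint $\bL$ and a right adjoint $\bH$. Then $\bR$ inverts
the counit $\bL\bR X\to X$ and the unit $X\to\bH\bR X$ for every $X$.
There is a recollement in which $i_*$ is the inclusion of $\Ker(\bR)$ and
$(j_!,j^*,j_*)=(\bL,\bR,\bH)$.
\end{Lem}

\begin{proof}
Under the adjunction $\bR\bL\dashv\bR\bH$, the invertible unit
$\mathrm{Id}\to\bR\bL$ corresponds to the counit $\bR\bH\to\mathrm{Id}$.
So $\bH$ is fully faithful, and the triangle identities give the first
claim. Hence the objects $X'$ and $X''$ in the triangles
$\bL\bR X\to X\to X'\to$ and $X''\to X\to\bH\bR X\to$ lie in $\Ker(\bR)$.
By adjunction, there are no nonzero maps from the image of $\bL$ to
$\Ker(\bR)$, or from $\Ker(\bR)$ to the image of $\bH$. Thus $X\mapsto X'$
and $X\mapsto X''$ are left and right adjoint to the inclusion.
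\end{proof}

\subsection{The derived tensor functor}\label{sec:dg}

Let $\cpx P$ be as in Definition~\ref{def:big}. It is a dg
$A$-$\Delta$-bimodule, and by condition~(1) the projection
$\pi:\Delta\to H^0(\Delta)=B$ is a quasi-isomorphism of dg rings.
Restriction along $\pi$ is therefore an equivalence
$\pi_*:\D B\to\D\Delta$ \cite[Section~6.1]{Keller}. By associativity of the
derived tensor product, $\bR=(\cpx P\otimesL_\Delta B)\otimesL_B-$ is the
composite
\[
 \D B\xrightarrow{\ \pi_*\ }\D\Delta
 \xrightarrow{\ \cpx P\otimesL_\Delta-\ }\D A .
\]
The second functor has the right adjoint $\Hom_A^\bullet(\cpx P,-)$. Hence
$\bR$ has a right adjoint $\bH$, and in particular preserves coproducts.
We need only one further property of $\bR$.

\begin{Lem}\label{lem:RB}
We have $\bR(B)\simeq\cpx P$, and $\bR$ induces a bijection from
$\End_{\D B}(B)$ to $\End_{\D A}(\bR B)$.
\end{Lem}

\begin{proof}
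The map $\pi$ is an isomorphism $\Delta\simeq\pi_*B$ in $\D\Delta$, so
$\bR(B)\simeq\cpx P\otimes_\Delta\Delta=\cpx P$. Let $b\in B$ be the class
of a chain map $z\in\Delta^0$. Right multiplication by $b$ on $B$
corresponds to right multiplication by $z$ on $\Delta$, which
$\cpx P\otimes_\Delta-$ sends to $z:\cpx P\to\cpx P$. So the map in
question is identified with the identity of $B$.
\end{proof}

\subsection{A truncation lemma}

The next lemma is our only tool for passing from modules to unbounded
complexes.

\begin{Lem}\label{lem:terms}
Let $S\in\thick(B\Projcat)$. If all terms of a complex $\cpx X$ lie in
$S^\perp$, then $\cpx X\in S^\perp$.
\end{Lem}

\begin{proof}
There is an integer $c\ge0$ such that $\Hom_{\D B}(S,\cpx Z)=0$ whenever
$Z^i=0$ for all $|i|\le c$. Indeed, $c=0$ works for a projective module,
and the existence of such a $c$ passes to shifts, cones and direct
summands. Consider the finite filtration
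\[
 0\subseteq\cpx X_{\ge c+1}\subseteq\cpx X_{\ge c}\subseteq\cdots
 \subseteq\cpx X_{\ge-c}\subseteq\cpx X .
\]
The functor $\Hom_{\D B}(S,-)$ vanishes on the first and last factors by
the choice of $c$, and on the other factors $X^i[-i]$ by hypothesis. So it
vanishes on $\cpx X$. The same argument applies to every shift of
$\cpx X$.
\end{proof}

\section{Derived recollements for big tilting complexes}\label{sec:proof}

We keep the notation of Theorem~\ref{thm:main}.

\subsection{The kernel and its exact subcategory}

\begin{Lem}\label{lem:U}
There is an object $U\in\thick(B)$ with $\cY_B=U^\perp$. The functor $\bR$
has a fully faithful left adjoint $\bL$, and $\bL(A)\simeq U$.
\end{Lem}

\begin{proof}
Let $\rho_{X,Y}:\Hom_{\D B}(X,Y)\to\Hom_{\D A}(\bR X,\bR Y)$ be the map
given by $\bR$. By Lemma~\ref{lem:RB} and Definition~\ref{def:big}(1),
$\rho_{B,B[r]}$ is bijective for all $r$. By (F3) in each variable, $\bR$
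is fully faithful on $\thick(B)$. Since idempotents split in $\thick(B)$,
its essential image is a thick subcategory of $\D A$. This image contains
$\cpx P$, and hence $A$ by Definition~\ref{def:big}(2). Choose
$U\in\thick(B)$ with $\bR U\simeq A$.

Both $U$ and $\bR U$ are compact, and $\bR$ preserves coproducts. So (F3)
shows that $\rho_{U,Y}$ is bijective for all $Y\in\Tria(B)=\D B$. Thus
$\Hom_{\D B}(U,Y[r])\simeq H^r(\bR Y)$, which gives $\cY_B=U^\perp$.

By (F3) in the first variable, $\rho_{X,Y}$ is bijective for all
$X\in\Tria(U)$ and $Y\in\D B$. In particular, $\bR$ is fully faithful on
$\Tria(U)$. The essential image is triangulated, is closed under
coproducts and contains $A$, so it is $\D A$. Let
$\bL:\D A\to\Tria(U)\subseteq\D B$ be a quasi-inverse. Then
$\bL(A)\simeq U$, and $\rho_{\bL Z,Y}$ gives the adjunction
$\Hom_{\D B}(\bL Z,Y)\simeq\Hom_{\D A}(Z,\bR Y)$.
\end{proof}

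\begin{Lem}\label{lem:E}
$(1)$ Every complex over $\cE$ belongs to $\cY_B$.

$(2)$ A morphism $g$ in $\D\cE$ is invertible if $\bJ(g)$ is invertible.
\end{Lem}

\begin{proof}
(1) Apply Lemma~\ref{lem:terms} to $U$.

(2) The cone of $g$ is an acyclic complex $\cpx X$ over $\cE$. Its cycle
module $\Ker(d^i)$ is isomorphic in $\D B$ to $\cpx X_{\ge i}[i]$, and so
lies in $\cE$ by (1). Hence $\cpx X$ is strictly exact, and is zero in
$\D\cE$.
\end{proof}

\subsection{Acyclic embeddings and exact realisation}

Let $\eta:\mathrm{Id}\to\bH\bR$ be the unit. For a $B$-module $M$, put
\[
 \Psi(M)=H^0(\bH\bR M),\qquad u_M=H^0(\eta_M):M\to\Psi(M),\qquad
 C(M)=\Coker(u_M).
\]
Then $\Psi$ and $C$ are additive functors and $u$ is natural. We apply
them to complexes term by term.

\begin{Lem}\label{lem:unit}
If $Q$ is a projective $B$-module, then $\Psi(Q)\simeq\bH\bR Q$ in $\D B$,
the map $u_Q$ is injective, and $C(Q)\in\cE$.
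\end{Lem}

\begin{proof}
For $Q=B^{(I)}$, adjunction and Lemma~\ref{lem:RB} give
\[
 H^r(\bH\bR Q)\simeq\Hom_{\D A}(\bR B,\bR Q[r])
 \simeq\Hom_{\D A}(\cpx P,(\cpx P)^{(I)}[r]),
\]
which is zero for $r\ne0$. They also identify $u_Q$ with the canonical map
\[
 \End_{\D A}(\cpx P)^{(I)}\lra\Hom_{\D A}(\cpx P,(\cpx P)^{(I)}).
\]
Composing with the projections $(\cpx P)^{(I)}\to\cpx P$ shows that this
map is injective. The vanishing and the injectivity pass to direct
summands, so they hold for every projective $Q$. Thus $\eta_Q$ is
isomorphic in $\D B$ to the monomorphism $u_Q$, and its cone is $C(Q)$.
Since $\bR$ inverts $\eta_Q$ by Lemmas~\ref{lem:triple} and~\ref{lem:U},
we get $\bR C(Q)=0$.
\end{proof}

Every complex $\cpx Q$ of projective $B$-modules therefore gives an exact
sequence of complexes
\begin{equation}\label{eq:main}
 0\lra\cpx Q\lra\Psi(\cpx Q)\lra C(\cpx Q)\lra0,
\end{equation}
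in which $C(\cpx Q)$ is a complex over $\cE$.

\begin{Lem}\label{lem:acyclic}
If $\cpx Q\in\cY_B$ is a complex of projective modules, then
$\Psi(\cpx Q)$ is acyclic.
\end{Lem}

\begin{proof}
Complete the counit at $B$ to a triangle
\[
 \bL\bR B\lra B\lra S\lra\bL\bR B[1].
\]
Acyclic complexes are the objects of $B^\perp$. So it suffices to show
that $\Psi(\cpx Q)$ lies in both $(\bL\bR B)^\perp$ and $S^\perp$.

By Lemma~\ref{lem:E}(1), $\bR$ annihilates $C(\cpx Q)$. It also annihilates
$\cpx Q$, and hence $\Psi(\cpx Q)$ by \eqref{eq:main}. By adjunction,
$\Psi(\cpx Q)\in(\bL\bR B)^\perp$.

We have $\bR S=0$ by Lemma~\ref{lem:triple}. By adjunction, each term
$\Psi(Q^i)\simeq\bH\bR Q^i$ lies in $S^\perp$. In view of
Lemma~\ref{lem:terms}, it remains to check that $S\in\thick(B\Projcat)$.
The left adjoint $\bL$ sends $A^{(I)}$ to $U^{(I)}$, which is isomorphic to
a bounded complex of projective modules. Hence it sends
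$\thick(A\Projcat)$ into $\thick(B\Projcat)$. As
$\bR B\simeq\cpx P\in\thick(A\Projcat)$, both $\bL\bR B$ and $S$ lie in
$\thick(B\Projcat)$.
\end{proof}

\begin{Prop}\label{prop:equiv}
The functor $\bJ$ is a triangle equivalence from $\D\cE$ onto $\cY_B$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:E}(1), $\bJ$ takes values in $\cY_B$.

\emph{Essential surjectivity.} Let $Y\in\cY_B$. Choose
$\cpx Q\simeq Y[-1]$ as in (F1), and put $\cpx C=C(\cpx Q)$. By
Lemma~\ref{lem:acyclic}, the connecting morphism
$\partial:\cpx C\to\cpx Q[1]$ of \eqref{eq:main} is invertible in $\D B$.
So $Y\simeq\bJ(\cpx C)$.

\emph{Fullness.} With this $\cpx C$, we claim that the map
\begin{equation}\label{eq:onto}
 \Hom_{\D\cE}(\cpx C,\cpx X)\lra\Hom_{\D B}(\cpx C,\cpx X)
\end{equation}
is surjective for every complex $\cpx X$ over $\cE$. After shifting
$\cpx X$, we may consider a morphism $g:\cpx C\to\cpx X[1]$ in $\D B$. Since
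$\partial$ is invertible, (F1) gives a chain map $f:\cpx Q\to\cpx X$ with
$g=f[1]\circ\partial$. Push out \eqref{eq:main} along $f$:
\[
\xymatrix{
 0\ar[r]&\cpx Q\ar[r]\ar[d]_-{f}&\Psi(\cpx Q)\ar[r]\ar[d]
   &\cpx C\ar[r]\ar@{=}[d]&0\\
 0\ar[r]&\cpx X\ar[r]&\cpx W\ar[r]&\cpx C\ar[r]&0.
}
\]
By naturality, $g$ is the connecting morphism $p\circ s^{-1}$ of the lower
row, in the notation of (F4). As $\cE$ is closed under extensions,
$\cpx W$ is a complex over $\cE$. So $p$ and $s$ are chain maps between
complexes over $\cE$, and $s$ is invertible in $\D\cE$ by
Lemma~\ref{lem:E}(2). Thus $g$ comes from $\D\cE$, which proves the claim.

Now let $\cpx Z\in\D\cE$, and take $Y=\bJ(\cpx Z)$ above. By the claim, the
isomorphism $\cpx C\simeq\cpx Z$ in $\D B$ lifts to $\D\cE$. The lift is
invertible by Lemma~\ref{lem:E}(2). So \eqref{eq:onto} remains surjective
with $\cpx Z$ in place of $\cpx C$, and $\bJ$ is full.

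\emph{Faithfulness.} Suppose that $\bJ(g)=0$, and complete $g$ to a
triangle $X\xrightarrow{g}X'\xrightarrow{h}X''\to X[1]$ in $\D\cE$. Then
$\bJ(h)$ is a split monomorphism. By fullness, $\bJ(t\circ h)=1$ for some
$t:X''\to X'$, and $t\circ h$ is invertible by Lemma~\ref{lem:E}(2). Since
$t\circ h\circ g=0$, we get $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:equiv}. By
Lemmas~\ref{lem:triple} and~\ref{lem:U}, $\D B$ is a recollement of $\cY_B$
and $\D A$ with $j^*=\bR$ and $j_*=\bH$. Replacing $\cY_B$ by $\D\cE$ along
$\bJ$ gives the second assertion.
\end{proof}

\begin{Rem}
The dg ring $\Delta$ was used only to define $\bR$. The proof applies to
any triangle functor $\D B\to\D A$ which has a right adjoint and satisfies
Lemma~\ref{lem:RB}, whether or not it is given by a bimodule.
\end{Rem}

\section{An example}\label{sec:example}

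We illustrate the objects of the proof in the simplest case of the
Calkin-type construction of \cite[Section~4.1]{PX}. Let $A=k$ be a field,
let $\cpx P=V=k^{(\mathbb N)}$ in degree zero, and let
$e\in B=\End_k(V)$ be a projection of rank one. Then $V\simeq eB$ as a
right $B$-module, so
\[
 \bR(X)=eX,\qquad U=Be,\qquad \cE=(B/BeB)\Modcat .
\]
The counit $Be\otimes_keB\to B$ is injective, and its image is the ideal
$BeB$ of maps of finite rank. Hence $S=B/BeB$. Finally,
\[
 \Psi(B^{(I)})=\Hom_k(V,V^{(I)}),\qquad
 C(B^{(I)})=\Hom_k(V,V^{(I)})/B^{(I)} .
\]
The last module is annihilated by $e$, because a map $V\to V^{(I)}$ of
finite rank has its image in finitely many summands. It is zero when $I$
is finite. Thus the complexes over $\cE$ in
Proposition~\ref{prop:equiv} come entirely from the infinitely generated
terms of $\cpx Q$.

\begin{thebibliography}{99}

\bibitem{BMT} S.~Bazzoni, F.~Mantese and A.~Tonolo, Derived equivalence
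induced by infinitely generated $n$-tilting modules, \emph{Proc. Amer.
Math. Soc.} \textbf{139} (2011), 4225--4234.

\bibitem{BBD} A.~A.~Beilinson, J.~Bernstein and P.~Deligne, Faisceaux
pervers, \emph{Ast\'erisque} \textbf{100} (1982), 5--171.

\bibitem{BN} M.~B\"okstedt and A.~Neeman, Homotopy limits in triangulated
categories, \emph{Compositio Math.} \textbf{86} (1993), 209--234.

\bibitem{CX1} H.~Chen and C.~Xi, Good tilting modules and recollements of
derived module categories, \emph{Proc. Lond. Math. Soc.} \textbf{104}
(2012), 959--996.

\bibitem{CX2} H.~Chen and C.~Xi, Good tilting modules and recollements of
derived module categories, II, \emph{J. Math. Soc. Japan} \textbf{71}
(2019), 515--554.

\bibitem{CX3} H.~Chen and C.~Xi, Symmetric subcategories, tilting modules,
and derived recollements, \emph{Rev. Mat. Iberoam.} \textbf{39} (2023),
1771--1812.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Residues and Duality}, Lecture
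Notes in Math. \textbf{20}, Springer, 1966.

\bibitem{Hrbek} M.~Hrbek, Topological endomorphism rings of tilting
complexes, arXiv:2205.11105.

\bibitem{Keller} B.~Keller, Deriving DG categories, \emph{Ann. Sci. \'Ecole
Norm. Sup.} \textbf{27} (1994), 63--102.

\bibitem{NS} P.~Nicol\'as and M.~Saor\'in, Generalized tilting theory,
arXiv:1208.2803.

\bibitem{PX} S.~Pan and H.~Xu, Recollements of derived categories from
$n$-term big tilting complexes, arXiv:2608.19921.

\bibitem{Rickard} J.~Rickard, Morita theory for derived categories,
\emph{J. London Math. Soc.} \textbf{39} (1989), 436--456.

\bibitem{Rickard2} J.~Rickard, Derived categories and stable equivalence,
\emph{J. Pure Appl. Algebra} \textbf{61} (1989), 303--317.

\bibitem{Spaltenstein} N.~Spaltenstein, Resolutions of unbounded complexes,
\emph{Compositio Math.} \textbf{65} (1988), 121--154.

\bibitem{Yang} D.~Yang, Recollements from generalized tilting,
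\emph{Proc. Amer. Math. Soc.} \textbf{140} (2012), 83--91.

\bibitem{ZW} R.~Zhu and J.~Wei, Recollements induced by good silting
objects, arXiv:1912.02111.

\end{thebibliography}
\end{document}
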